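\documentclass[fleqn]{article}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\newtheorem{rem}{Remark}
\newenvironment{proofof}[1]{\par\noindent{\bf Proof of #1.}\ }{\hfill$\Box$\par\medskip}

\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\ind}{ind}
\newcommand{\G}{\Gamma}
\newcommand{\FF}{\mathcal F}
\newcommand{\J}{\tilde J}
\newcommand{\one}{\mathbf 1}

\begin{document}

\title{The matrix-forest theorem without cancellation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $L$ be the Laplacian matrix of a weighted digraph. The matrix-forest
theorem identifies $\det(I+\tau L)$ and the entries of $\adj(I+\tau L)$ with
generating functions of spanning converging forests. We prove it by a short
induction on the number of arcs. The only combinatorial operation is cutting
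the last arc of a path, and the formula for the determinant comes from a
comparison of row sums. No determinant is expanded, no terms are cancelled, and
no form of the matrix-tree theorem is assumed. The recurrence for the forest
matrices, the forest representation of the eigenprojection of $L$, and the
Markov chain tree theorem then take a few lines each.
\medskip

\noindent{\em AMS classification:} 05C50; 15A15
\medskip

\noindent{\em Keywords:} Weighted digraph; Laplacian matrix; Spanning forest;
Matrix-forest theorem; Adjugate; Eigenprojection
\end{abstract}

\section{Introduction}

Tutte's matrix-tree theorem \cite{Tutte} counts the spanning converging trees of
a weighted digraph by the cofactors of its Laplacian matrix~$L$. Forests take
the place of trees in its extensions to principal minors \cite{FS} and to
arbitrary minors \cite{Chen,Chaiken,Moon}.

The {\em matrix-forest theorem} of Chebotarev and Shamis \cite{CS,CS97} concerns
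$I+L$. The determinant of this matrix is the weight of all spanning converging
forests, and the $(i,j)$ entry of its adjugate is the weight of those in which
$j$ is the root of the tree containing~$i$. Chebotarev and Agaev \cite{CA}
deduced the theorem from the all minors matrix tree theorem. They built their
theory of forest matrices on its parametric version \cite{AC}, which is
equivalent to the expansion
\[
\adj(\lambda I+L)=\sum_{k=0}^{n-1}Q_k\lambda^{n-1-k},
\]
where $Q_k$ is the matrix of forests with $k$ arcs.

We give a direct proof of the theorem, parametric version included. It compares
$\adj(I+L)$ with the matrix of forests in three steps. If an arc leaves $j$,
then the $j$th columns agree by induction. If no arc leaves $j$, then the
off-diagonal entries of the $j$th column are obtained from the columns already
treated, by the same rule in both matrices. Row sums settle the rest of the
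diagonal and the determinant at once.

Section~\ref{s_not} fixes the notation and Section~\ref{s_pre} reviews the
earlier proofs. The new proof occupies Section~\ref{s_main} and depends on
nothing but the definitions. In Sections~\ref{s_rec} and~\ref{s_max} we recover
from it the central results of \cite{CA} on the matrices $Q_k$ and on maximum
forests.

\section{Notation}\label{s_not}

\subsection{Graph definitions}

Let $\G$ be a loopless digraph on the vertices $1,\ldots,n$, $n>1$. Each arc
$(i,j)$ carries a real weight $w_{ij}$, and $w_{ij}=0$ if there is no such arc.
The weights need not be positive unless we say so. A {\em sink} is a vertex that
no arc of $\G$ leaves.

An {\em in-forest} is a spanning subgraph of $\G$ that has no directed circuit
and at most one arc leaving each vertex. Its {\em roots} are the vertices that
none of its arcs leaves. In an in-forest, a unique path leads from each vertex
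to a root, and the vertices that reach the same root form a {\em tree}.

The weight of an in-forest is the product of its arc weights, the empty product
being~$1$. The weight $w(\cdot)$ of a set of in-forests is the sum of their
weights. We write $\FF$ for the set of all in-forests and $\FF^{i\to j}$ for the
set of those in which $i$ lies in the tree with root~$j$. A subscript $k$
restricts either set to the in-forests with $k$ arcs. Put
\[
\sigma_k=w(\FF_k),\qquad \sigma(\tau)=\sum_{k\ge0}\sigma_k\tau^k,\qquad
\sigma=\sigma(1)=w(\FF).
\]

\subsection{Matrix definitions}

The {\em Laplacian matrix} $L=(\ell_{ij})$ of $\G$ is given by
$\ell_{ij}=-w_{ij}$ for $j\ne i$ and $\ell_{ii}=\sum_{m\ne i}w_{im}$. The
{\em forest matrices} are
\[
Q_k=\bigl(w(\FF_k^{i\to j})\bigr),\qquad Q(\tau)=\sum_{k\ge0}Q_k\tau^k,\qquad
Q=(q_{ij})=Q(1),
\]
so that $q_{ij}=w(\FF^{i\to j})$. Note that $Q_0=I$ and $\sigma_0=1$, while
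$Q_k=0$ and $\sigma_k=0$ for $k\ge n$. Let $\one$ be the column of ones. The
rows of $L$ sum to zero, and each in-forest puts a given vertex into exactly one
tree, so
\begin{equation}\label{e_rows}
L\one=0,\qquad Q\one=\sigma\one.
\end{equation}

For a square matrix $X$, the $(i,j)$ entry of $\adj X$ is the cofactor of the
$(j,i)$ entry of~$X$. Hence {\em the $j$th column of $\adj X$ does not depend on
the $j$th row of~$X$}. We also use the standard identity
\begin{equation}\label{e_adj}
(\adj X)\,X=X\adj X=(\det X)\,I.
\end{equation}

\section{Preliminaries}\label{s_pre}

This section describes the earlier proofs. None of the results mentioned in it
is used below.

One group of proofs starts from another theorem on Laplacian minors. In
\cite[Section~4]{CA}, a new vertex is joined to all others, so that the minors
of $I+L$ become minors of a larger Laplacian matrix and Chaiken's theorem
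\cite{Chaiken} applies. The proof in \cite{CS} combines the formula of Fiedler
and Sedl\'a\v{c}ek \cite{FS} for principal minors with Maybee's expansion of a
cofactor over paths (see \cite{MODW}). Buslov \cite{Buslov} also begins with
\cite{FS}, and reaches the off-diagonal cofactors by cancelling subgraphs with
one circuit.

A second group expands the determinant and disposes of the terms that contain
circuits. This is done with the sum over permutations in \cite{Zeilberger,KL}
and with the Cauchy--Binet formula in \cite{GM}. The shortest self-contained
proof known to us is the folklore one by multilinearity; a version for trees is
in \cite[Section~5.14]{Grinberg}. If $e_i$ is the $i$th unit row, then row $i$
of $I+L$ is $e_i+\sum_m w_{im}(e_i-e_m)$. So $\det(I+L)$ splits into
determinants indexed by all spanning subgraphs with outdegrees at most one. One
shows that a circuit makes the rows dependent, and that an in-forest gives a
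unitriangular matrix after the vertices are renumbered. The expansion is then
repeated with row $j$ replaced by $e_i$, and each surviving determinant is
evaluated by following the path from $i$ to its root.

There are also proofs that verify a system of relations. Zernik \cite{Zernik}
obtains all minors by induction, comparing derivatives with respect to the
weights and cancelling forests in pairs. Pitman and Tang \cite[Section~2]{PT}
obtain the forest formula for the inverse matrix from an exchange of arcs and
the theory of absorbing Markov chains.

The proof below dispenses with the expansions and with the case analysis that
follows them. It involves no subgraph with a circuit, no permutation sign and no
pairing of opposite terms. The only determinant it evaluates directly is
$\det I$.

\section{The matrix-forest theorem}\label{s_main}

The following statement comprises Theorems 3 and $3'$ of \cite{CA}.

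\begin{thm}\label{t_main}
For any arc weights and any $\tau\in\mathbb R$,
\[
\adj(I+\tau L)=Q(\tau),\qquad \det(I+\tau L)=\sigma(\tau).
\]
If the weights are positive and $\tau\ge0$, then $\sigma(\tau)\ge1$, and so
$(I+\tau L)^{-1}=Q(\tau)/\sigma(\tau)$.
\end{thm}

\begin{proofof}{Theorem~\ref{t_main}}
We may absorb $\tau$ into the weights and take $\tau=1$. Put $U=I+L$ and
$A=(a_{ij})=\adj U$. We use induction on the number of arcs. If there are none,
then $A=Q=I$ and $\det U=\sigma=1$. Suppose that $\G$ has an arc.

\smallskip
{\em Step 1. If $j$ is not a sink, then $a_{ij}=q_{ij}$ for all $i$.}
Delete the arcs leaving~$j$. This changes only row $j$ of $U$, so it preserves
$a_{ij}$. It also preserves $q_{ij}$, since an in-forest with root $j$ contains
none of these arcs. Now apply the induction hypothesis.

\smallskip
{\em Step 2. If $j$ is a sink, then $a_{ij}=q_{ij}$ for all $i\ne j$.}
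Here the $(j,j)$ entry of $U$ is $1$, so the equation $(AU)_{ij}=0$ from
\eqref{e_adj} gives the first equality in
\[
a_{ij}=\sum_{m}a_{im}w_{mj}=\sum_{m}q_{im}w_{mj}=q_{ij},
\]
where the sums run over the arcs $(m,j)$ of~$\G$. The second equality is Step~1,
as no such $m$ is a sink. For the third, note that the sink $j$ is a root of
every in-forest. Adding $(m,j)$ to a member of $\FF^{i\to m}$ therefore joins
two different trees and gives a member of $\FF^{i\to j}$. Each member of
$\FF^{i\to j}$ arises exactly once, with $(m,j)$ the last arc of its path from
$i$ to~$j$.

\smallskip
{\em Step 3. Row sums.}
By Steps 1 and 2, $A-Q$ is a diagonal matrix. Since $U\one=\one$, we have
$A\one=AU\one=(\det U)\one$, whereas $Q\one=\sigma\one$ by \eqref{e_rows}. Hence
\[
A-Q=(\det U-\sigma)\,I.
\]
Some vertex is not a sink, so by Step~1 this matrix has a zero column. Thus
$\det U=\sigma$ and $A=Q$.
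\end{proofof}

\begin{rem}\rm
The induction uses neither division nor positivity. It proves the two
identities for weights in any commutative ring.
\end{rem}

\begin{rem}\rm
Each ingredient has a precedent. That arcs leaving the root may be deleted is a
routine observation in proofs of the matrix-tree theorem, e.g., in
\cite{Grinberg}. Step~2 is a one-arc analogue of the decomposition along a whole
path in \cite[Lemma~5]{CS}, which is the closest earlier argument we know.
Cutting the last arc of a path also appears in \cite[Section~1]{PT}, and the row
sums of $Q$ are noted in \cite{CS,CA}. What we have not found in the literature
is that these three facts close an induction by themselves. In \cite{CS} the
forest formula for principal minors must be known beforehand. Here the
determinant is obtained from the adjugate.
\end{rem}

\begin{rem}\rm
As an illustration, let $\G$ have the arcs $(1,2)$, $(2,1)$, $(2,3)$ with
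weights $x,y,z$. Then
\[
\adj(I+L)=Q=\begin{pmatrix}1+y+z&x&xz\\ y&1+x&(1+x)z\\ 0&0&\sigma\end{pmatrix}.
\]
Step~1 takes the first two columns from smaller digraphs. Step~2 multiplies the
two upper entries of the second column by~$z$. Step~3 reads
$\det(I+L)=1+x+y+z+xz=\sigma$ off the first row. The circuit term $xy$, which an
expansion of the determinant would create and then cancel, never occurs.
\end{rem}

\section{The matrices of in-forests with $k$ arcs}\label{s_rec}

The next two statements are Propositions 2--4 of \cite{CA}.

\begin{prop}\label{p_exp}
For every $\lambda\in\mathbb R$,
\[
\adj(\lambda I+L)=\sum_{k=0}^{n-1}Q_k\lambda^{n-1-k},\qquad
\det(\lambda I+L)=\sum_{k=0}^{n}\sigma_k\lambda^{n-k}.
\]
\end{prop}

\begin{proofof}{Proposition~\ref{p_exp}}
For $\lambda\ne0$, take $\tau=1/\lambda$ in Theorem~\ref{t_main} and multiply
the two identities by $\lambda^{n-1}$ and $\lambda^n$, respectively. Both sides
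are polynomials in $\lambda$, so the case $\lambda=0$ follows.
\end{proofof}

At $\lambda=0$ the first identity reads $\adj L=Q_{n-1}$. This is the
matrix-tree theorem, which is thus a consequence of the induction.

\begin{prop}\label{p_rec}
For $k=0,1,\ldots,$
\[
LQ_k=Q_kL=\sigma_{k+1}I-Q_{k+1},\qquad \sigma_{k+1}=\frac{\tr(LQ_k)}{k+1}.
\]
\end{prop}

\begin{proofof}{Proposition~\ref{p_rec}}
By Theorem~\ref{t_main} and \eqref{e_adj},
\[
(I+\tau L)\,Q(\tau)=Q(\tau)\,(I+\tau L)=\sigma(\tau)I.
\]
The coefficients of $\tau^{k+1}$ give the first formula. An in-forest with $k+1$
arcs has $n-k-1$ roots, so $\tr Q_{k+1}=(n-k-1)\sigma_{k+1}$. Taking traces in
the first formula now gives the second.
\end{proofof}

\section{Maximum in-forests and the eigenprojection}\label{s_max}

In this section the weights are positive. Let $h$ be the largest number of arcs
in an in-forest. Then $\sigma_h>0$, and $\J=Q_h/\sigma_h$ is the
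{\em normalized matrix of maximum in-forests}.

Denote range and null space by $\mathcal R$ and $\mathcal N$. The index
$\nu=\ind L$ is the least $\nu\ge0$ with $\rank L^{\nu+1}=\rank L^\nu$. The
{\em eigenprojection} of $L$ is the idempotent matrix with range
$\mathcal N(L^\nu)$ and null space $\mathcal R(L^\nu)$. The following result is
part of \cite[Proposition~12]{CA}.

\begin{prop}\label{p_proj}
$\ind L=1$, and $\J$ is the eigenprojection of $L$.
\end{prop}

\begin{proofof}{Proposition~\ref{p_proj}}
Put $Y=Q_{h-1}/\sigma_h$, where $Q_{-1}=0$. Proposition~\ref{p_rec} with $k=h$
and $k=h-1$ gives
\begin{equation}\label{e_Y}
L\J=\J L=0,\qquad LY=YL=I-\J.
\end{equation}
(If $h=0$, then $L=0$ and $\J=I$, so \eqref{e_Y} still holds.) Hence
$\J(I-\J)=\J LY=0$, and $\J$ is idempotent. The first pair of equations gives
$\mathcal R(\J)\subseteq\mathcal N(L)$ and
$\mathcal R(L)\subseteq\mathcal N(\J)$. The second pair gives the reverse
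inclusions: $Lv=0$ implies $v=\J v$, and $\J v=0$ implies $v=LYv$. Finally,
$L=L(I-\J)=L^2Y$ and $L$ is singular, so $\ind L=1$.
\end{proofof}

The same equations yield the Markov chain tree theorem \cite{LR}, whose history
is told in \cite{PT}.

\begin{cor}\label{c_mc}
Let $P=(p_{ij})$ be a row stochastic matrix, and let $\G$ have an arc $(i,j)$ of
weight $p_{ij}$ whenever $i\ne j$ and $p_{ij}>0$. Then
\[
\lim_{N\to\infty}\frac1N\sum_{t=0}^{N-1}P^t=\J.
\]
\end{cor}

\begin{proofof}{Corollary~\ref{c_mc}}
Here $L=I-P$, so \eqref{e_Y} gives $P\J=\J$ and $I=\J+(I-P)Y$. Multiply the
latter equation by $P^t$ on the left and sum over $t$:
\[
\frac1N\sum_{t=0}^{N-1}P^t=\J+\frac1N\,(I-P^N)\,Y.
\]
The last term tends to zero because $P^N$ is stochastic.
\end{proofof}

\section{A concluding remark}

The argument of Section~\ref{s_main} amounts to a characterization of the forest
matrix. There is exactly one way to assign a matrix $X=(x_{ij})$ to every
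weighted digraph so that
\begin{itemize}
\item $X=I$ when there are no arcs;
\item column $j$ does not depend on the arcs leaving $j$;
\item $x_{ij}=\sum_m x_{im}w_{mj}$ whenever $j$ is a sink and $i\ne j$;
\item all rows of $X$ have the same sum.
\end{itemize}
Both $Q$ and $\adj(I+L)$ have these properties, and their common row sums are
$\sigma$ and $\det(I+L)$, respectively.

{\small
\begin{thebibliography}{99}

\bibitem{AC} R.P. Agaev, P.Yu. Chebotarev, The matrix of maximum out forests of
a digraph and its applications, Automation and Remote Control 61 (2000)
1424--1450; arXiv:math/0602059.

\bibitem{Buslov} V.A. Buslov, Application of tree-like structure of graph to
matrix analysis, arXiv:math/0001163.

\bibitem{Chaiken} S. Chaiken, A combinatorial proof of the all minors matrix
tree theorem, SIAM J. Algebraic Discrete Methods 3 (1982) 319--329.

\bibitem{CA} P. Chebotarev, R. Agaev, Forest matrices around the Laplacian
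matrix, Linear Algebra Appl. 356 (2002) 253--274; arXiv:math/0508178.

\bibitem{CS} P. Chebotarev, E. Shamis, Matrix-forest theorems,
arXiv:math/0602575.

\bibitem{CS97} P. Chebotarev, E. Shamis, The matrix-forest theorem and measuring
relations in small social groups, Automation and Remote Control 58 (1997)
1505--1514.

\bibitem{Chen} W.K. Chen, Applied Graph Theory, 2nd ed., North-Holland,
Amsterdam, 1976.

\bibitem{FS} M. Fiedler, J. Sedl\'a\v{c}ek, O $W$-bas\'{\i}ch orientovan\'ych
graf\r{u}, \v{C}asopis P\v{e}st. Mat. 83 (1958) 214--225.

\bibitem{GM} S. Ghosh, B.S. Meyer, Digraph arborescences and matrix
determinants, arXiv:2309.05827.

\bibitem{Grinberg} D. Grinberg, An introduction to graph theory,
arXiv:2308.04512.

\bibitem{KL} A. Kassel, T. L\'evy, A colourful path to matrix-tree theorems,
Algebraic Combinatorics 3 (2020) 471--482.

\bibitem{LR} T. Leighton, R.L. Rivest, The Markov chain tree theorem, Technical
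Report MIT/LCS/TM-249, MIT, Cambridge, MA, 1983.

\bibitem{MODW} J.S. Maybee, D.D. Olesky, P. van den Driessche, G. Wiener,
Matrices, digraphs, and determinants, SIAM J. Matrix Anal. Appl. 10 (1989)
500--519.

\bibitem{Moon} J.W. Moon, Some determinant expansions and the matrix-tree
theorem, Discrete Math. 124 (1994) 163--171.

\bibitem{PT} J. Pitman, W. Tang, Tree formulas, mean first passage times and
Kemeny's constant of a Markov chain, Bernoulli 24 (2018) 1942--1972;
arXiv:1603.09017.

\bibitem{Tutte} W.T. Tutte, The dissection of equilateral triangles into
equilateral triangles, Proc. Cambridge Philos. Soc. 44 (1948) 463--482.

\bibitem{Zeilberger} D. Zeilberger, A combinatorial approach to matrix algebra,
Discrete Math. 56 (1985) 61--72.

\bibitem{Zernik} A. Zernik, Taylor expansion proof of the matrix tree theorem --
Part II, arXiv:1308.2160.

\end{thebibliography}
}

\end{document}
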